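\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Non-vanishing of all elliptic Poincar\'e series on $\Gamma(8)$ and on a finite-index subgroup of every Fuchsian lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of deciding when a Poincar\'e series vanishes identically goes back to Poincar\'e. For the series of elliptic type, O'Sullivan and Risager asked at which centres and indices this happens. We show that on $\Gamma(N)$, with $8\mid N$, it never happens in any even weight $k\geq4$. We also show that every lattice in $\mathrm{PSL}_2(\mathbb{R})$, arithmetic or not, has a subgroup of finite index with the same property. In fact, given $r$, the subgroup can be chosen so that any $r$ of the series with a common weight and centre are linearly independent. The proofs are $p$-adic, although the centre is an arbitrary point of the upper half-plane.
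\end{abstract}

\section{Introduction}
\subsection{The series $P_{k,m,\tau_0}$ and the main result}
The subject of this paper is the following family of cusp forms on a lattice $\Gamma\subset \mathrm{PSL}_2(\mathbb{R})$. For an even weight $k=2q\geq 4$, an index $m\geq0$, and a centre $\tau_0$ in the upper half-plane $\HH$, the \emph{elliptic Poincar\'e series} is
\[
P_{k,m,\tau_0}(\tau)=\sum_{\gamma\in\Gamma}\frac{(\gamma\tau-\tau_0)^m}{(\gamma\tau-\overline{\tau_0})^{m+k}}\,\gamma'(\tau)^{q}.
\]
In the disk model centred at $\tau_0$ this is, up to a constant, Poincar\'e's theta series of the monomial $z^m$. Say that $\Gamma$ has \emph{property $I_r$} if, for every even $k\geq 4$, every $\tau_0\in\HH$ and all $0\leq m_1<\dots<m_r$, the $r$ series $P_{k,m_i,\tau_0}$ are linearly independent. Thus $I_1$ means that no elliptic Poincar\'e series on $\Gamma$ is identically zero. Our main result is:

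\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] The principal congruence subgroup $\Gamma(N)$ has property $I_1$ whenever $8\mid N$.
\item[(ii)] Let $r\geq1$, and let $\Gamma$ be a torsion-free lattice of genus $g$ with $n_\infty\neq1$ cusps, such that $2g-2+n_\infty\geq 2r$. For all but finitely many primes $p$, the kernel of $\Gamma\to H_1(\Gamma,\Z/p^r\Z)$ has property $I_r$.
\item[(iii)] For each $r\geq 1$, every lattice in $\mathrm{PSL}_2(\mathbb{R})$ has a normal subgroup of finite index with property $I_r$.
\end{itemize}
\end{theorem}

O'Sullivan and Risager \cite[\S2.1]{OR}, working on the full modular group, asked for which $\tau_0$ and $m$ the series $P_{k,m,\tau_0}$ is zero. Theorem \ref{main} gives the complete answer for the groups that it lists. (For the full modular group the series sometimes do vanish, and we do not determine when.)

\subsection{Vanishing of Poincar\'e series}
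The vanishing problem was raised in \cite{Poincare}. Petersson \cite{Petersson} showed that the series with a fixed weight and centre span the space $S_k(\Gamma)$ of cusp forms. This space has finite dimension, so they satisfy many linear relations. The kernel of Poincar\'e's operator has been described in function-theoretic and cohomological terms by Metzger \cite{Metzger}, Kra \cite{Kra} and Masumoto \cite{Masumoto}, but these descriptions do not tell us whether it avoids all the monomials.

The closest earlier results are of two kinds. Mui\'c \cite{Muic} and \v{Z}unar \cite{Z1,Z2} prove non-vanishing on $\Gamma(N)$ by an integral criterion, provided that $N$ exceeds a bound which grows with $m$. O'Sullivan and Risager \cite{OR} treat all indices at once, but not all centres. They show that the bad centres form a set of measure zero whenever $S_k(\Gamma)\neq0$. In level one and weight $12$, they use congruences to prove that at nine CM points only the series forced to vanish by symmetry do so, and they find a centre near $1.344\,i$ where the series of index $2$ vanishes. We know of no earlier example of a lattice with property $I_1$. For series of parabolic type, which we do not consider, see \cite{Rankin,Kimmel}.

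Congruences for Taylor coefficients at CM points, as in \cite{OR,Scherer}, rest on the algebraicity of those coefficients. At a general point the expansion involves a complex number, called $s$ below, about which we know nothing. We will place a $p$-adic absolute value on $\C$ and use one supply of cusp forms when $s$ is small and another when $s$ is large.

\subsection{Taylor coefficients and Petersson's formula}
\begin{definition}
Fix $k=2q$ and $\tau_0$, and put $z=(\tau-\tau_0)/(\tau-\overline{\tau_0})$. For $f$ holomorphic near $\tau_0$, define the numbers $c_m(f)$ by
\[
f(\tau)\,d\tau^q=\sum_{m=0}^\infty c_m(f)z^m\,dz^q.
\]
\end{definition}
We identify $f$ with the $q$-differential $f\,d\tau^q$ throughout.

\begin{theorem}[Petersson \cite{Petersson}; see also {\cite[\S4.3]{IO}}]\label{petersson}
For $f\in S_k(\Gamma)$, the inner product $\langle f,P_{k,m,\tau_0}\rangle$ equals $c_m(f)$ times a nonzero constant that does not depend on $f$.
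\end{theorem}

Hence the series $P_{k,m_i,\tau_0}$ are linearly independent if and only if the functionals $c_{m_i}$ are linearly independent on $S_k(\Gamma)$. It is this second statement that we will prove. It also shows that property $I_r$ passes to subgroups of finite index.

\subsection{Structure of the paper}
Section \ref{section:formula} contains a formula for $c_m(f)$ and a $p$-adic criterion for linear independence. We apply the criterion with $p=2$ and explicit cusp forms in Section \ref{section:eight}, which gives part (i) of Theorem \ref{main}. In Section \ref{section:covers} we construct the required cusp forms on abelian covers of a general curve, and deduce parts (ii) and (iii).

\section{A formula for $c_m(f)$ and a $p$-adic criterion}\label{section:formula}
From now on $|\cdot|$ denotes a non-archimedean absolute value on $\C$, obtained from a field isomorphism $\C\cong\overline{\Q}_p$. We write $|a|=p^{-v(a)}$, with $v(p)=1$. We use the notation $(k)_j=k(k+1)\cdots(k+j-1)$, and Legendre's formula
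\begin{equation}\label{eq:legendre}
v(n!)=\frac{n-\operatorname{ds}_p(n)}{p-1},
\end{equation}
where $\operatorname{ds}_p(n)$ is the digit sum of $n$ in base $p$.

The coefficients of a power series are always normalized as $F=\sum_{j\geq0}F_j\xi^j/j!$. We call $F$ \emph{integral} if $|F_j|\leq1$ for all $j$. If $T_0=0$, the multinomial theorem gives
\begin{equation}\label{eq:partitions}
\left(\frac{T^j}{j!}\right)_{\!n}=\sum\frac{n!}{\prod_i i!^{n_i}\,n_i!}\,\prod_i T_i^{\,n_i}.
\end{equation}
The sum is over the partitions of $n$ into $j$ parts, and $n_i$ is the number of parts equal to $i$. The numerical factors count set partitions, so they are integers.

The first lemma below is due in substance to Hurwitz \cite{Hurwitz}. The second isolates one partition of least valuation in \eqref{eq:partitions}, a technique that Scherer \cite{Scherer} applied to the Taylor coefficients of $\theta_3$.

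\begin{lemma}\label{lem:hurwitz}
The integral series form a ring that is closed under differentiation. Let $F$ and $T$ be integral, with $T_0=0$. Then $T^j/j!$, $F\circ T$ and $\exp T$ are integral. If $|F_0|=1$, then $1/F$ is integral. If $|T_1|=1$, then the compositional inverse of $T$ is integral.
\end{lemma}
\begin{proof}
Differentiation shifts the coefficients, and Leibniz's rule handles products and, by induction, reciprocals. The series $T^j/j!$ is integral by \eqref{eq:partitions}, and hence so are $F\circ T=\sum F_jT^j/j!$ and $\exp T$. If $U\circ T=\xi$, then $U_nT_1^n+\sum_{j<n}U_j(T^j/j!)_n$ is $0$ or $1$, so $|U_n|\leq 1$ by induction.
\end{proof}

\begin{lemma}\label{lem:oneterm}
Suppose that $G_0\neq0$ and $G'/G=H/M$, where $H$ is integral, $M\in\C^\times$ and $|H_0|^2>|M|$. Put $\rho=|H_0/M|$. Then $|G_n|=|G_0|\rho^n$ for all $n$.
\end{lemma}
\begin{proof}
We have $G=G_0\exp T$, where $T_0=0$ and $T_i=H_{i-1}/M$. The hypothesis gives $\rho^2>1/|M|>1$. Therefore $|T_1|=\rho$, while $|T_i|\leq1/|M|<\rho^i$ for $i\geq2$. Sum \eqref{eq:partitions} over $j$. The partition whose parts all equal $1$ contributes $T_1^n$, and every other partition contributes a term of absolute value less than $\rho^n$.
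\end{proof}

In the next definition, $\{\cdot,\cdot\}$ is the Schwarzian derivative.

\begin{definition}\label{def:fastslow}
A holomorphic local coordinate $\xi$ vanishing at $\tau_0$ is \emph{admissible} if $Q=\frac12\{\tau,\xi\}$ is an integral series in $\xi$. Given such a coordinate, write $f\,d\tau^q=F(\xi)\,d\xi^q$. We say that $f$ is
\begin{itemize}
\item \emph{fast of rate $\rho$}, if $F_0\neq0$ and $F'/F=H/M$, where $H$ is integral, $M\in\C^\times$, $|H_0|^2>|M|$ and $\rho=|H_0/M|$;
\item \emph{slow of order $J$}, if $F$ is integral, $F_j=0$ for $j<J$, and $|F_J|=1$.
\end{itemize}
\end{definition}

\begin{theorem}[Formula for $c_m(f)$]\label{thm:formula}
Let $\xi$ be admissible. There are a local coordinate $w$ vanishing at $\tau_0$ and constants $b\in\C^\times$, $s\in\C$ with the following properties. If $f\,d\tau^q=G(w)\,dw^q$, then
\begin{equation}\label{eq:formula}
\varphi_m(f):=m!\,b^{m+q}c_m(f)=\sum_{j=0}^m\binom mj(k+j)_{m-j}\,s^{m-j}G_j.
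\end{equation}
If $f$ is fast of rate $\rho$, then $|G_j|=|G_0|\rho^j\neq0$ for all $j$. If $f$ is slow of order $J$, then $G$ is integral, $G_j=0$ for $j<J$, and $|G_J|=1$.
\end{theorem}
\begin{proof}
Let $y=1+O(\xi^2)$ and $\tilde y=\xi+O(\xi^2)$ solve $y''+Qy=0$. The recurrence $y_{j+2}=-\sum_i\binom jiQ_iy_{j-i}$ shows that both are integral. By Lemma \ref{lem:hurwitz}, so are $w=\tilde y/y=\xi+O(\xi^2)$ and its inverse $\xi(w)$.

Since $\{w,\xi\}=2Q=\{z,\xi\}$, the coordinate $z$ is a M\"obius function of $w$. Both vanish at $\tau_0$, so $z=bw/(1+sw)$ for some $b\neq0$ and some $s$. Thus
\[
c_m(f)=\operatorname*{Res}_{w=0}\,\frac{G(w)\,z'(w)^{1-q}}{z(w)^{m+1}}\,dw
=b^{-m-q}\operatorname*{Res}_{w=0}\,\frac{G(w)(1+sw)^{m+k-1}}{w^{m+1}}\,dw,
\]
which is \eqref{eq:formula}.

Finally, $G=F(\xi(w))\,\xi'(w)^q$. The claim about slow forms follows from Lemma \ref{lem:hurwitz}. If $f$ is fast, then $G'/G=\tilde H/M$, where
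\[
\tilde H=H(\xi(w))\,\xi'(w)+Mq\,\xi''(w)/\xi'(w).
\]
This series is integral, and $|\tilde H_0|=|H_0|$ because $|M|<|H_0|^2\leq|H_0|$. Now apply Lemma \ref{lem:oneterm}.
\end{proof}

\begin{theorem}[Independence criterion]\label{thm:criterion}
Let $\xi$ be admissible, let $s$ be as in Theorem \ref{thm:formula}, and let $0\leq m_1<\dots<m_r$. The functionals $c_{m_1},\dots,c_{m_r}$ are linearly independent on $S_k(\Gamma)$ in each of the following cases.
\begin{itemize}
\item[(a)] $S_k(\Gamma)$ contains fast forms of rates $\rho_1<\dots<\rho_r$, and $|s|<\rho_1$. If $p=2$, it is enough that $|s|<\sqrt2\,\rho_1$.
\item[(b)] $S_k(\Gamma)$ contains slow forms of orders $0,1,\dots,J_0$, we have $|s|=p^\sigma$ with $\sigma>0$, and
\begin{equation}\label{eq:condition}
v((k)_J)+v(J!)<(J-r+1)\,\sigma\qquad\text{for all }J>J_0.
\end{equation}
If $r=1$, the term $v(J!)$ may be omitted.
\end{itemize}
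\end{theorem}

\begin{proof}[Proof of (a)]
Let $f$ be fast of rate $\rho\geq\rho_1$. The term $j=m-i$ of \eqref{eq:formula} is
\[
i!\binom mi\binom{m+k-1}{i}\,s^i\,G_{m-i}.
\]
If $|s|<\rho$, the term $i=0$ is strictly the largest. If $p=2$, the integer in front has valuation at least $i/2$. Indeed $v(i!)\geq\lfloor i/2\rfloor$, and for odd $i$ one of the two binomial coefficients is even, since one of $m$ and $m+k-1$ is even. So for $p=2$ the term $i=0$ is strictly the largest as soon as $|s|<\sqrt2\,\rho$. In both cases $|\varphi_m(f)|=|G_0|\rho^m$.

Scale the given forms $f_1,\dots,f_r$ so that $G_0=1$ for each. Then $|\varphi_{m_i}(f_\nu)|=\rho_\nu^{m_i}$. By the rearrangement inequality, the diagonal term is strictly the largest in the expansion of $\det(\varphi_{m_i}(f_\nu))$. Hence the determinant is nonzero.
\end{proof}

\begin{proof}[Proof of (b)]
Any nontrivial combination of the $c_{m_i}$ can be written as
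\[
\psi=\sum_{i=1}^r\frac{\beta_i\,\varphi_{m_i}}{(k)_{m_i}s^{m_i}},
\]
with the $\beta_i$ not all zero. By \eqref{eq:formula},
\[
\psi(f)=\sum_{j\geq0}\psi_jG_j,\qquad\text{where}\quad \psi_j=\frac{\mu_j}{(k)_j\,s^j},\quad \mu_j=\sum_{i=1}^r\beta_i\binom{m_i}{j}.
\]
Only finitely many $\mu_j$ are nonzero, and $\mu_j\neq0$ when $j$ is the largest $m_i$ with $\beta_i\neq0$. Let $J$ be the largest index at which $|\psi_j|$ attains its maximum. If $f$ is slow of order $J$, then $|\psi(f)|=|\psi_J|\neq0$. So it is enough to show that $J\leq J_0$.

Divide the polynomial $J!\binom XJ\in\Z[X]$ by the monic polynomial $\prod_i(X-m_i)$. The remainder lies in $\Z[X]$ and has degree less than $r$, so it is an integer combination of the polynomials $j!\binom Xj$ with $j<r$. Evaluating at the $m_i$, we see that $J!\mu_J$ is an integer combination of $\mu_0,\dots,\mu_{r-1}$. Hence $0<|J!\mu_J|\leq|\mu_j|$ for some $j<r$, and
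\[
|\mu_j|\,p^{-(r-1)\sigma}\leq|\psi_j|\leq|\psi_J|\leq|\mu_j|\,p^{\,v(J!)+v((k)_J)-J\sigma}.
\]
Thus the inequality in \eqref{eq:condition} fails for $J$, and so $J\leq J_0$. When $r=1$ we have $|\mu_J|\leq|\mu_0|$ directly, which gives the same chain of inequalities without $v(J!)$.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{section:eight}
It suffices to treat $\Gamma(8)$. We take $p=2$, with any isomorphism $\C\cong\overline{\Q}_2$. Let $\lambda=\theta_2^4/\theta_3^4$ be the usual covering map $\HH\to\Gamma(2)\backslash\HH=\C\setminus\{0,1\}$. We need two classical facts. First,
\[
\{\tau,\lambda\}=\frac{1-\lambda+\lambda^2}{2\lambda^2(1-\lambda)^2}.
\]
Second, $\lambda^{1/4}=\theta_2/\theta_3$ and $(1-\lambda)^{1/4}=\theta_4/\theta_3$ are invariant under $\Gamma(8)$ (see \cite[Ch.~V]{Igusa}). For $\alpha,\beta\in\frac14\Z$, put
\[
f_{\alpha,\beta}=\lambda^\alpha(1-\lambda)^\beta\left(\frac{d\lambda}{\lambda}\right)^q.
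\]
As a form of weight $k$, it has orders $\alpha$, $\beta+q$ and $-\alpha-\beta$ at the cusps $\lambda=0,1,\infty$ of $\Gamma(2)$. Therefore
\begin{equation}\label{eq:cusp}
f_{\alpha,\beta}\in S_k(\Gamma(8))\qquad\text{if}\quad\alpha>0,\quad\beta>-q,\quad\alpha+\beta<0.
\end{equation}

Let $\lambda_0=\lambda(\tau_0)$. The group $\mathrm{PSL}_2(\Z)$ preserves $S_k(\Gamma(8))$, and each of its elements $\gamma$ carries the coordinate $z$ at $\gamma\tau_0$ to a constant multiple of the coordinate $z$ at $\tau_0$. So we may move $\tau_0$ within its orbit. Replacing $\lambda_0$ by $1/\lambda_0$ if $|\lambda_0|>1$, and by $1-\lambda_0$ if $|1-\lambda_0|<1$, we may assume that
\[
|\lambda_0|\leq1\qquad\text{and}\qquad|1-\lambda_0|=1.
\]
Define $\xi$ by $\lambda=\lambda_0e^{2\xi}$. Then $\lambda$ and $1/(1-\lambda)$ are integral series in $\xi$. The chain rule gives
\[
\tfrac12\{\tau,\xi\}=2\lambda^2\{\tau,\lambda\}-1=\frac{\lambda}{(1-\lambda)^2},
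\]
so $\xi$ is admissible. The series $F$ attached to $f_{\alpha,\beta}$ satisfies
\begin{equation}\label{eq:logder}
\frac{F'}{F}=2\alpha-2\beta\,\frac{\lambda}{1-\lambda}.
\end{equation}

The cusp form $f_{1/4,-1}$ is fast of rate $2$, with $M=2$ and $H=1+4\lambda/(1-\lambda)$. If $|s|<2^{3/2}$, Theorem \ref{thm:criterion} (a) finishes the proof.

Suppose then that $|s|=2^\sigma$ with $\sigma\geq3/2$. By \eqref{eq:logder} and Lemma \ref{lem:hurwitz}, a constant multiple $f$ of $f_{1/2,\,1/2-q}$ is slow of order $0$. Hence
\[
f\cdot\frac{(e^\xi-1)^J}{J!}
\]
is slow of order $J$. Since $e^\xi$ is a constant multiple of $\lambda^{1/2}$, this is a linear combination of the forms $f_{(1+i)/2,\,1/2-q}$ with $0\leq i\leq J$. By \eqref{eq:cusp} it lies in $S_k(\Gamma(8))$ if $J\leq k-3$. To apply Theorem \ref{thm:criterion} (b) with $r=1$ and $J_0=k-3$, we must check that $v((k)_J)<3J/2$ for $J\geq k-2$. By \eqref{eq:legendre},
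\[
v((k)_J)-J=\operatorname{ds}_2(k-1)-\operatorname{ds}_2(k+J-1)\leq\log_2k-1.
\]
The right side is less than $J/2$ unless $(k,J)=(4,2)$, and in that case $v(4\cdot5)=2<3$. This proves Theorem \ref{main} (i). \hfill$\square$

\section{Abelian covers of an arbitrary lattice}\label{section:covers}
\subsection{A lemma on abelian schemes}
In general the role of $\lambda^{1/4}$ will be played by an $N$th root of a function whose divisor is divisible by $N$ away from the cusps. We need the logarithmic derivative of this function not to be too small at a prescribed point. The next lemma provides this. It is a weak form of the almost surjectivity of the Hodge--Tate map (see Coleman \cite{Coleman} and Fargues \cite{Fargues}), and we give a direct proof.

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\OO$ and uniformizer $\pi$. A bar over a point denotes its reduction.

\begin{lemma}\label{lem:abelian}
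Let $p\geq5$, and let $N>1$ be a power of $p$. Let $\A$ be a projective abelian scheme over $\OO$ with generic fibre $A$, and let $\delta$ be an invariant vector field on $\A$ that is nonzero on the special fibre. After a finite extension of $K$, there is a function $u\in K(A)$ that is a unit at $\bar0$, has divisor on $A$ divisible by $N$, and satisfies
\[
|(\delta u/u)(0)|>|p|^{1/2}.
\]
\end{lemma}
\begin{proof}
Enlarge $K$ so that it contains the $N$th roots of unity and the points of $A[N]$ are rational. Let $B$ be the local ring of $\A$ at $\bar0$. It is regular, hence factorial, and it is stable under $\delta$. Its elements take values in $\OO$ at $0$.

The extension $K(A)/[N]^*K(A)$ is Galois, with group $A[N]$ acting by translations. For each character $\chi$ of $A[N]$, choose $y_\chi\neq0$ in the $\chi$-eigenspace. Then $y_\chi^N=[N]^*u_\chi$ for some $u_\chi\in K(A)$. The order of $u_\chi$ along every prime divisor of $\A$ is a multiple of $N$. For horizontal divisors this holds because $[N]$ is \'etale on $A$. For the special fibre it holds because $[N]$ maps that fibre onto itself and $[N]^*\pi=\pi$. Multiplying $y_\chi$ by an element of $[N]^*K(A)$, we may therefore assume that $u_\chi\in B^\times$. Then $y_\chi\in B^\times$ as well.

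Put $a_\chi=\delta u_\chi/u_\chi\in B$, and suppose for a contradiction that $|a_\chi(0)|\leq|p|^{1/2}$ for all $\chi$. From $\delta\circ[N]^*=N[N]^*\circ\delta$ we obtain $\delta y_\chi=y_\chi[N]^*a_\chi$, and hence
\[
\delta^j\big(y_\chi[N]^*b\big)=y_\chi[N]^*\big((a_\chi+N\delta)^jb\big)\qquad(b\in B).
\]
By induction, $(a_\chi+N\delta)^jb$ is a sum of products
\[
(N^l\delta^lb)\prod_{i\geq1}\big(N^{i-1}\delta^{i-1}a_\chi\big)^{n_i},\qquad l+\sum_i in_i=j.
\]
At $0$, the factor $N^{i-1}\delta^{i-1}a_\chi$ has absolute value at most $|p|^{i/2}$. For $i=1$ this is our supposition, and for $i\geq2$ it follows from $i-1\geq i/2$. Consequently
\begin{equation}\label{eq:small}
\big|\delta^j(y_\chi[N]^*b)(0)\big|\leq|p|^{j/2}\qquad(b\in B,\ j\geq0).
\end{equation}

Choose an affine open subset of $\A$ containing the reductions of all points of $A[N]$. Since $\delta$ is nonzero at $\bar0$, there is a regular function $h$ on this set with $h(0)=0$ and $|\delta h(0)|=1$. Fix $j$, and set
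\[
h_\chi=\sum_{a\in A[N]}\chi(a)^{-1}\,h(\,\cdot+a)^j\ \in B.
\]
This lies in the $\chi$-eigenspace, so $h_\chi=y_\chi[N]^*b_\chi$ with $b_\chi\in K(A)$ and $[N]^*b_\chi\in B$. Since $[N]$ is flat, the local homomorphism $[N]^*\colon B\to B$ is faithfully flat, and so $b_\chi\in B$. Now $\sum_\chi h_\chi=\#A[N]\cdot h^j$, and $\delta^j(h^j)(0)=j!\,(\delta h(0))^j$. Thus \eqref{eq:small} gives
\[
v(\#A[N])+v(j!)\geq j/2.
\]
But $v(j!)\leq j/4$ by \eqref{eq:legendre}, so this is false for large $j$. Hence some $u_\chi$ has the required properties.
\end{proof}

\subsection{Slow and fast forms}
Let $\Gamma$ be as in Theorem \ref{main} (ii). Let $X$ be the compactification of $\Gamma\backslash\HH$, and $S$ its set of cusps. The line bundle $\Omega^1_X(S)$ has degree $\ell=2g-2+n_\infty\geq2r$.

Cover $X$ by finitely many Zariski open sets $U$, each with a regular function $t$ whose differential has no zero on $U$, and each of one of two types:
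\begin{itemize}
\item[(1)] $U$ contains no cusp, and we put $\omega=dt$;
\item[(2)] $U$ contains exactly one cusp, which is the only zero of $t$ in $U$, and we put $\omega=dt/t$.
\end{itemize}
In both cases $\omega$ generates $\Omega_X^1(S)$ on $U$. Let $\partial$ be the dual derivation, let $\xi$ be a local primitive of $\omega$, and put $Q=\frac12\{\tau,\xi\}$.

The function $Q$ is independent of the branches of $\tau$ and $\xi$. It is holomorphic on $U\setminus S$ and meromorphic on $X\setminus S$. Near a cusp, $\tau$ is a M\"obius function of $\log\zeta$ for a suitable local parameter $\zeta$. The derivative of $\log\zeta$ with respect to $\xi$ is $(d\zeta/\zeta)/\omega$. This is meromorphic at the cusp, and is holomorphic and nonzero there if the cusp lies in $U$. So $Q$ is a rational function on $X$ that is regular on $U$.

These finitely many data can be spread out over a finitely generated subring $\Lambda\subset\C$. We obtain a smooth projective curve $\X$ over $\Lambda$ with geometrically connected fibres, disjoint sections extending the cusps, and a cover of $\X$ by charts of types (1) and (2), on each of which $t$ is \'etale and $Q$ is regular.

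By Noether normalization, there is an integer $n\geq1$ such that $\Lambda[1/n]$ is integral over a polynomial ring over $\Z[1/n]$. Fix any prime $p>25$ not dividing $n$. Send the variables to algebraically independent elements of $\Z_p$, and extend this map to a field isomorphism $\C\cong\overline{\Q}_p$. Then $\Lambda$ lies in the ring of integers $\OO$ of a finite extension $K$ of $\Q_p$, and we regard $\X$ as a curve over $\OO$. None of these choices depends on $k$, $\tau_0$ or the indices.

Now fix $k=2q\geq 4$ and $\tau_0$, and let $x\in X$ be the image of $\tau_0$. We enlarge $K$ so that $x$ is rational, and will enlarge it again when needed. Divisors on the generic fibre are extended to $\X$ by taking closures. Choose a chart containing $\bar x$, normalize $\xi$ to vanish at $\tau_0$, and put $t_0=t(x)$. Thus $t=t_0+\xi$ in type (1), and $t=t_0e^\xi$ with $t_0\neq0$ in type (2).

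Let $R$ be the local ring of $\X$ at $\bar x$. It is regular and stable under $\partial=d/d\xi$, and its elements take values in $\OO$ at $x$. Hence \emph{every element of $R$ is an integral series in $\xi$}. Since $Q\in R$, the coordinate $\xi$ is admissible.

The elements of $S_k(\Gamma)$ are the sections over $\C$ of the line bundle
\[
\LL=\Omega^1_{\X/\OO}(S)^{\otimes q}(-S).
\]
It is generated at $\bar x$ by $\omega^q$ in type (1), and by $t\,\omega^q$ in type (2). Its degree is $2g+J_0$, where
\[
J_0=(q-1)\ell-2\geq0.
\]
We will use the following consequence of the Riemann--Roch theorem:
\begin{equation}\label{eq:RR}
\begin{gathered}
\text{a line bundle on $\X$ of degree at least $2g$ has}\\
\text{a global section that generates it at $\bar x$.}
\end{gathered}
\end{equation}
Indeed, its restriction to the special fibre has no base points, and all sections lift because $H^1$ vanishes there.

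\begin{lemma}\label{lem:slow}
$S_k(\Gamma)$ contains slow forms of orders $0,1,\dots,J_0$.
\end{lemma}
\begin{proof}
For $0\leq J\leq J_0$, apply \eqref{eq:RR} to $\LL(-Jx)$. Since $t-t_0$ is a local equation for $x$, we obtain a cusp form whose series $F$ is
\[
a\,\xi^J\quad\text{in type (1),}\qquad t_0^{J+1}a\,e^\xi(e^\xi-1)^J\quad\text{in type (2),}
\]
where $a\in R^\times$. Divide by $J!$ or by $t_0^{J+1}J!$, respectively, and use Lemma \ref{lem:hurwitz}.
\end{proof}

\begin{lemma}\label{lem:u}
There is a rational function $u$ on $X$ such that $\partial u/u\in R$,
\[
|(\partial u/u)(x)|>|p|^{1/2},\qquad\text{and}\qquad\operatorname{div}u=p^rD+E.
\]
Here $E$ is either zero or a difference of two cusps, and $D$ is a divisor of degree $0$ whose closure misses $\bar x$.
\end{lemma}
\begin{proof}
Suppose first that $g=0$, so that $n_\infty\geq4$. Choose distinct cusps $\kappa,\kappa'$ such that no other cusp reduces to $\bar x$. Let $u\colon\X\to\mathbb{P}^1_\OO$ be an isomorphism taking them to $0$ and $\infty$. Then $du/u$ generates $\Omega^1_{\X/\OO}(S)$ at $\bar x$, so $\partial u/u\in R^\times$. We take $D=0$.

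Suppose next that $g\geq1$ and that a cusp $\kappa$ reduces to $\bar x$. The chart is then of type (2), and $|t_0|<1$. As $n_\infty\neq1$, there is a second cusp $\kappa'$. The group of divisor classes of degree $0$ is divisible, so $p^rD+\kappa-\kappa'$ is the divisor of a function $u$, for some $D$ of degree $0$. Subtracting from $D$ the divisor of a local equation for its closure at $\bar x$, we may assume that this closure misses $\bar x$. Then $u=\pi^i\,t\,a$, with $i\in\Z$ and $a\in R^\times$. Since $\partial=t\,d/dt$, we get $\partial u/u\in1+tR\subset R^\times$.

Suppose finally that $g\geq1$ and that no cusp reduces to $\bar x$. Then $\partial$ is nonzero at $\bar x$ on the special fibre. Let $\iota\colon\X\to\A$ be the map to the Jacobian scheme with $\iota(x)=0$. It is a closed immersion on the special fibre. Hence the image under $\iota$ of the tangent vector $\partial$ at $x$ extends to an invariant vector field $\delta$ as in Lemma \ref{lem:abelian}. Apply that lemma with $N=p^r$, and let $u$ be the pullback by $\iota$ of the function it provides. Then $u\in R^\times$, the divisor of $u$ on $X$ is divisible by $p^r$, and $|(\partial u/u)(x)|>|p|^{1/2}$. We take $E=0$.
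\end{proof}

Let $\Gamma'$ denote the kernel of $\Gamma\to H_1(\Gamma,\Z/p^r\Z)$.

\begin{lemma}\label{lem:fast}
$S_k(\Gamma')$ contains fast forms of rates $\rho_1<\dots<\rho_r$, with $\rho_1>p^{1/2}$.
\end{lemma}
\begin{proof}
Take $u$ and $D$ from Lemma \ref{lem:u}, and put $\eta=|(\partial u/u)(x)|$. Let $1\leq\nu\leq r$. The order of $u$ at each point of $\HH$ is a multiple of $p^r$, so $u^{1/p^\nu}$ has a meromorphic branch on $\HH$. This branch transforms under $\Gamma$ by a character of order dividing $p^\nu$, and is therefore invariant under $\Gamma'$.

By \eqref{eq:RR}, there is a section $h_\nu$ of $\LL(p^{r-\nu}D)$ that generates it at $\bar x$. Regard $h_\nu$ as a meromorphic form of weight $k$, and set
\[
f_\nu=u^{1/p^\nu}h_\nu.
\]
The contributions of $D$ cancel. Thus $f_\nu$ is holomorphic on $\HH$, and has order at least $1-p^{-\nu}>0$ at each cusp of $\Gamma$. So $f_\nu\in S_k(\Gamma')$.

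Since the closure of $D$ misses $\bar x$, the form $h_\nu$ is $a\,\omega^q$ or $a\,t\,\omega^q$, according to the type of the chart, with $a\in R^\times$. Recall that $\partial t/t=1$ in type (2). The series $F$ attached to $f_\nu$ therefore satisfies
\[
F'/F=H/p^\nu,\qquad H\in\partial u/u+p^\nu R.
\]
Here $H$ is integral, $|H_0|=\eta$, and $\eta^2>|p|\geq|p^\nu|$. Hence $f_\nu$ is fast of rate $\rho_\nu=p^\nu\eta>p^{\nu-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (ii) and (iii)}
\begin{proof}[Proof of Theorem \ref{main} (ii)]
We keep the notation above and apply Theorem \ref{thm:criterion} to $\Gamma'$. If $|s|\leq p^{1/2}$, then case (a) holds by Lemma \ref{lem:fast}.

Otherwise $|s|=p^\sigma$ with $\sigma>1/2$. Lemma \ref{lem:slow} supplies the slow forms for case (b), and it remains to check \eqref{eq:condition}. Let $J>J_0$. Since $\ell\geq2r$, we have $J\geq r(k-2)-1$. In particular $J\geq2r-1$ and $J\geq k-3\geq1$, so that $J-r+1>J/2$ and $k\leq4J$. Using \eqref{eq:legendre} and $p>25$, we find
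\[
v((k)_J)+v(J!)\leq\frac{k+2J}{p-1}\leq\frac J4<(J-r+1)\,\sigma.
\]

So in all cases any $r$ of the functionals $c_m$ are linearly independent on $S_k(\Gamma')$. As $k$ and $\tau_0$ were arbitrary, Theorem \ref{petersson} shows that $\Gamma'$ has property $I_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By Selberg's lemma, the given lattice has a torsion-free subgroup $\Gamma_1$ of finite index. This is a free group or a surface group, so it maps onto $\Z/2r\Z$. Let $\Gamma_2$ be the kernel. The positive integer $2g-2+n_\infty$ is multiplied by the index, so it is at least $2r$ for $\Gamma_2$.

If $\Gamma_1$ has no cusps, or at least two, then the same is true of $\Gamma_2$. If $\Gamma_1$ has exactly one cusp, then the loop around it is a product of commutators, and so $\Gamma_2$ has $2r$ cusps. Thus part (ii) applies to $\Gamma_2$, and gives a subgroup of finite index with property $I_r$. The intersection of its conjugates in the original lattice is normal, has finite index, and inherits property $I_r$.
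\end{proof}

\subsection{Closing remarks}
The passage to a subgroup in Theorem \ref{main} (ii) cannot be dropped. On a compact surface of genus $2$, every holomorphic quadratic differential is invariant under the hyperelliptic involution. So if $\tau_0$ lies over a Weierstrass point, then $P_{4,m,\tau_0}=0$ for all odd $m$. The subgroup in (iii) must also depend on $r$, since property $I_r$ forces $\dim S_4\geq r$.

The proofs use only that $z$ is a M\"obius function of $\tau$ vanishing at $\tau_0$. Taking $z=\tau-\tau_0$, we obtain the same conclusions for the functionals $f\mapsto f^{(m)}(\tau_0)$. By \cite{Muic2} these are represented by nonzero multiples of the series $\sum_\gamma(\gamma\tau-\overline{\tau_0})^{-m-k}\gamma'(\tau)^q$, so Theorem \ref{main} holds for those series too.

It is natural to ask whether $\Gamma(N)$ has property $I_1$ for every large $N$. Our method needs a fast form at every centre where $s$ is small, and we do not know how to find one when $N$ is squarefree.

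\begin{thebibliography}{99}
\bibitem{Coleman} R. Coleman, \emph{Hodge--Tate periods and $p$-adic abelian integrals}, Invent. Math. 78 (1984), 351--379.
\bibitem{Fargues} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 905--961.
\bibitem{Hurwitz} A. Hurwitz, \emph{\"Uber die Entwicklungskoeffizienten der lemniskatischen Funktionen}, Math. Ann. 51 (1899), 196--226.
\bibitem{Igusa} J. Igusa, \emph{Theta Functions}, Springer, 1972.
\bibitem{IO} \"O. Imamo\u{g}lu and C. O'Sullivan, \emph{Parabolic, hyperbolic and elliptic Poincar\'e series}, Acta Arith. 139 (2009), 199--228.
\bibitem{Kimmel} N. Kimmel, \emph{Vanishing of Poincar\'e series for congruence subgroups}, Hardy--Ramanujan J. 47 (2024), 35--43.
\bibitem{Kra} I. Kra, \emph{On the vanishing of and spanning sets for Poincar\'e series for cusp forms}, Acta Math. 153 (1984), 47--116.
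\bibitem{Masumoto} M. Masumoto, \emph{A characterization of the kernel of the Poincar\'e series operator}, Trans. Amer. Math. Soc. 300 (1987), 695--704.
\bibitem{Metzger} T. A. Metzger, \emph{The kernel of the Poincar\'e series operator}, Proc. Amer. Math. Soc. 76 (1979), 289--292.
\bibitem{Muic} G. Mui\'c, \emph{On the cuspidal modular forms for the Fuchsian groups of the first kind}, J. Number Theory 130 (2010), 1488--1511.
\bibitem{Muic2} G. Mui\'c, \emph{On the inner product of certain automorphic forms and applications}, J. Lie Theory 22 (2012), 1091--1107.
\bibitem{OR} C. O'Sullivan and M. S. Risager, \emph{Non-vanishing of Taylor coefficients and Poincar\'e series}, Ramanujan J. 30 (2013), 67--100.
\bibitem{Petersson} H. Petersson, \emph{Einheitliche Begr\"undung der Vollst\"andigkeitss\"atze f\"ur die Poincar\'eschen Reihen von reeller Dimension bei beliebigen Grenzkreisgruppen von erster Art}, Abh. Math. Sem. Hansischen Univ. 14 (1941), 22--60.
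\bibitem{Poincare} H. Poincar\'e, \emph{M\'emoire sur les fonctions fuchsiennes}, Acta Math. 1 (1882), 193--294.
\bibitem{Rankin} R. A. Rankin, \emph{The vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. 23 (1980), 151--161.
\bibitem{Scherer} R. Scherer, \emph{Congruences modulo primes of the Romik sequence related to the Taylor expansion of the Jacobi theta constant $\theta_3$}, arXiv:1904.04509.
\bibitem{Z1} S. \v{Z}unar, \emph{On Poincar\'e series of half-integral weight}, arXiv:1711.07281.
\bibitem{Z2} S. \v{Z}unar, \emph{Non-vanishing of vector-valued Poincar\'e series}, arXiv:2007.16159.
\end{thebibliography}

\end{document}
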